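\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{indentfirst}
\usepackage{cite}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{remark}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\ep}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\norm}[1]{\|#1\|}

\begin{document}
\title{A short proof of the grow-up rates of inhomogeneous semilinear heat equations in the critical dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kumagai recently determined the grow-up rate for the equation $\partial_t u-\Delta u=\lambda^*e^u-f(|x|)$ in the unit ball of $\R^{10}$. We give a short proof of his theorem. A single formula, built from the entire radial solution of the Gelfand equation, yields a super-solution and a sub-solution on the whole ball, so that no matching of inner and outer estimates is needed. The rate is then read off from a scalar autonomous ODE. At the threshold value of $f$, the same argument improves the known error term from $O(\log t)$ to $O(1)$.
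\end{abstract}

\section{Introduction}
Let $B_1$ be the unit ball of $\R^N$ and write $r=|x|$. This paper deals with the problem
\begin{equation}\label{eq-main}
\begin{cases}
\partial_t u-\Delta u=\lambda e^u-f(r) & \text{in $B_1\times(0,\infty)$},\\
u=0 & \text{on $\partial B_1\times(0,\infty)$},\\
u(\cdot,0)=u_0 & \text{in $B_1$},
\end{cases}
\end{equation}
where $0\le f\in\mathrm{Lip}[0,1]$. We take $\lambda=\lambda^*$, the largest parameter for which a stationary solution exists, and we denote that solution by $u^*$. The initial datum, which need not be radial, satisfies
\begin{equation}\label{as-u0}
u_0\in C^0(\overline{B_1}),\qquad \phi_0\le u_0\le u^*\quad\text{in $B_1$},
\end{equation}
where $\Delta\phi_0=f$ in $B_1$ and $\phi_0=0$ on $\partial B_1$.

For $f=0$, the function $u^*$ is unbounded exactly when $N\ge10$, and then $u$ grows up, that is, it is global and unbounded \cite{JL,PV}. Dold, Galaktionov, Lacey and V\'azquez \cite{DGLV} proved that $\norm{u}_{L^\infty}$ grows linearly for $N\ge11$. For $N=10$, Galaktionov and King \cite{GK} predicted a logarithmic correction by matched asymptotics. Kumagai and Oka \cite{KO26} introduced the term $f$. They found an explicit threshold $f_H$ such that, for $N\ge 10$, grow-up persists if $f\le f_H$ and disappears if $f\ge f_H$, $f\not\equiv f_H$. They also obtained the rates for $N\ge11$. The critical dimension was settled by Kumagai \cite{K26}.

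From now on $N=10$. In this dimension
\[
f_H(r)=H\Bigl(1+\frac{8}{16+Hr^2}\Bigr)^2,
\]
where $H$ is the first Dirichlet eigenvalue of $-\Delta$ in the unit disc $B_1^2\subset\R^2$. For $f\le f_H$, we put
\[
V:=\lambda^*e^{u^*},\qquad K:=V-\frac{16}{r^2},\qquad \cL:=-\Delta-V.
\]
The first eigenvalue $\mu_1$ of $\cL$ is also the first Dirichlet eigenvalue of $-\Delta-K$ in $B_1^2$ (see Proposition \ref{prop-known}). Let $\psi_1>0$ be the corresponding eigenfunction with $\norm{\psi_1}_{L^2(B_1^2)}=1$. As in \cite{K26}, we set
\begin{equation}\label{def-b}
b:=\frac{1}{8\pi\psi_1(0)^2}.
\end{equation}
Our purpose is to give a short proof of the following theorem.

\begin{thm}\label{thm-rate}
Let $N=10$, $\lambda=\lambda^*$, $f\in\mathrm{Lip}[0,1]$ and $0\le f\le f_H$, and let $u_0$ satisfy \eqref{as-u0}. Then, as $t\to\infty$, the solution of \eqref{eq-main} satisfies
\begin{align*}
\text{(i)}\quad&\norm{u(t)}_{L^\infty(B_1)}=\frac{\mu_1}{2}t+\frac12\Bigl(1+\frac1{\mu_1b}\Bigr)\log t+O(1)&&\text{if $f\not\equiv f_H$;}\\
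\text{(ii)}\quad&\norm{u(t)}_{L^\infty(B_1)}=\Bigl(\frac{t}{2b}\Bigr)^{1/2}+O(1)&&\text{if $f\equiv f_H$.}
\end{align*}
\end{thm}

\begin{remark}
Assertion (i), and assertion (ii) with $O(\log t)$ in place of $O(1)$, are due to Kumagai \cite[Theorem 1.4]{K26}. To our knowledge, the bounded error in (ii) is new.
\end{remark}

The proof in \cite{K26} first estimates $\Phi:=u^*-u$ in the outer region, by two different constructions for the super-solution and the sub-solution. These involve a cut-off logarithm and three time-dependent correctors given by the Fredholm alternative. The correctors and their time derivatives are controlled by the spectral gap and elliptic regularity, and the moving zero of the sub-solution has to be located. The result is then matched with an inner estimate from \cite{KO26}.

We replace all of this by one ansatz,
\begin{equation}\label{ansatz}
W(r,t)=a(r)\,\theta\bigl(L(t)+\ell(r)+m(t)e^{\ell(r)}\bigr).
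\end{equation}
Here $\theta$ is the difference between the singular and the regular entire solution of the Gelfand equation, as a function of $\log r$. The function $\ell$ is a modification of $\log r$, obtained from $\psi_1$ by quadrature, and $a$ is chosen so that $ae^{-4\ell}$ is the first eigenfunction of $\cL$. For $m=0$, the function $W$ solves the equation for $\Phi$ up to a relative error $O(r^{-1}L^{-2})$, provided that
\begin{equation}\label{intro-ode}
L'=\frac{\mu_1}{4}+\frac{\kappa}{L}+O(L^{-2}),\qquad \kappa:=\frac1{16}\Bigl(\mu_1+\frac1b\Bigr).
\end{equation}
The term $me^{\ell}$ behaves like $mr$, so its Laplacian is of size $m/r$. Taking $m=\pm ML^{-2}$ with a large constant $M$, we can therefore give the error either sign. It follows that $\norm{u}_{L^\infty}=2L+O(1)$, and both parts of Theorem \ref{thm-rate} come from \eqref{intro-ode}.

Since the two barriers have the same shape, they also determine $\Phi$ up to a constant factor in the whole ball. We write $X\simeq Y$ if $C^{-1}Y\le X\le CY$ for a constant $C>0$.

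\begin{thm}\label{thm-profile}
Under the assumptions of Theorem \ref{thm-rate}, let $\delta(t):=\exp(-\frac12\norm{u(t)}_{L^\infty(B_1)})$. Then
\[
u^*-u\simeq(1-r)\min\Bigl\{1,\frac{\delta^4}{r^4}\Bigr\}\Bigl(1+\Bigl|\log\frac r\delta\Bigr|\Bigr)\quad\text{in $(B_1\setminus\{0\})\times[1,\infty)$},
\]
with constants depending only on $f$ and $u_0$.
\end{thm}

\begin{remark}
For $r>\delta$, this is the outer behavior with a logarithmic term described in \cite[Theorem 1.6]{K26}. When $f\equiv f_H$, the upper and lower amplitudes there differ by a factor $t^{11/2}$. Theorem \ref{thm-profile} shows that the upper one, $t^{1/2}e^{-(2t/b)^{1/2}}$, is sharp.
\end{remark}

Several ingredients have earlier sources. The use of a slowly rescaled stationary solution as the inner profile goes back to \cite{DGLV,GK}, and the reduction of $\cL$ to dimension two to Brezis and V\'azquez \cite{BV}. The product $\psi_1\ell$ is a time-independent form of the corrected logarithm in \cite{K26}. Kavallaris and Souplet \cite{KS} used barriers that cover the inner and outer regions at once for the critical Keller--Segel system in a disc, where a rate involving $\sqrt t$ also occurs. Perturbing the argument of a monotone profile is a familiar device for travelling fronts \cite{FM}. Our contribution is the ansatz \eqref{ansatz}, which reduces the problem to one computation. No result of \cite{K26} is used. From \cite{KO26} we take only Proposition \ref{prop-known}, which is already needed to state Theorem \ref{thm-rate}.

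Section 2 introduces $\ell$, $a$ and $\theta$. Section 3 constructs the barriers and proves Theorems \ref{thm-rate} and \ref{thm-profile}. The comparison principle is recorded in the appendix.

\section{Preliminaries}
We work under the assumptions of Theorem \ref{thm-rate}. In this section and in Subsection \ref{sec-barrier}, the constants $C$, and those implied by $O(\cdot)$ and $\simeq$, depend only on $f$. Estimates in $r$ hold on the whole interval $(0,1)$.

\subsection{The singular stationary solution}
The following facts are contained in Theorems 1.3 and 1.5, Lemma 2.9 and Proposition 2.12 of \cite{KO26}.

\begin{prop}[see \cite{KO26}]\label{prop-known}
\leavevmode
\begin{enumerate}
\item[(i)] The function $u^*$ is radial, $u^*\in C^2(0,1]$, and $K\in C^0[0,1]$.
\item[(ii)] The first Dirichlet eigenvalues of $\cL$ in $B_1$ and of $-\Delta-K$ in $B_1^2$ have the same value $\mu_1$, and $\psi_1$ is radial and belongs to $C^2(\overline{B_1^2})$. Moreover, $\mu_1>0$ if $f\not\equiv f_H$, and $\mu_1=0$ if $f\equiv f_H$.
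\item[(iii)] Problem \eqref{eq-main} has a unique global classical solution $u$.
\end{enumerate}
\end{prop}

By (i), the positive function $r^2V$ is continuous on $[0,1]$ and equals $16$ at $r=0$. Hence
\begin{equation}\label{ustar}
V\simeq r^{-2},\qquad u^*=-2\log r+O(1).
\end{equation}
Let $F(y):=e^{-y}-1+y$. Note that $F\ge0$ on $\R$ and that $F(y)\le y^2/2$ for $y\ge0$. The difference $\Phi=u^*-u$ vanishes on $\partial B_1$ and solves $\cP[\Phi]=0$ for $r>0$, where
\[
\cP[W]:=\partial_tW-\Delta W-V(1-e^{-W})=\partial_tW+\cL W+VF(W).
\]

\subsection{Definitions and properties of $\ell$ and $a$}
Let $\psi:=\psi_1/\psi_1(0)$ and $\phi:=r^{-4}\psi$. We have $\psi=1+O(r^2)$, and $\psi\simeq1-r$ because $\psi'(1)\neq0$. Definition \eqref{def-b} becomes $4b=\int_0^1r\psi^2\,dr$. We define $\ell$ and $a$ by
\begin{equation}\label{def-ell}
\ell'(r)=\frac{1}{4b\,r\psi(r)^2}\int_r^1\tau\psi(\tau)^2\,d\tau,\qquad\lim_{r\to0}(\ell-\log r)=0,\qquad a:=\phi e^{4\ell}.
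\end{equation}

\begin{lem}\label{lem-ell}
The functions $\ell$ and $a$ are well defined, and
\begin{equation}\label{est-ell}
\ell'=\frac1r+O(r),\qquad\ell=\log r+O(r^2),\qquad a=1+O(r^2),\qquad a\simeq1-r.
\end{equation}
For every $w\in C^2(\R)$,
\begin{equation}\label{id-ell}
\cL\bigl[\phi\,w(\ell)\bigr]=\phi\Bigl(\mu_1w(\ell)+\frac1{4b}w'(\ell)-(\ell')^2w''(\ell)\Bigr)\quad\text{for $0<r<1$}.
\end{equation}
\end{lem}

\begin{proof}
The integral in \eqref{def-ell} is $4b+O(r^2)$ near $r=0$ and $O((1-r)^3)$ near $r=1$. This gives the first estimate in \eqref{est-ell}. The other three follow by integration, since $a=\psi e^{4(\ell-\log r)}$.

In $\R^{10}$ we have $\Delta(r^{-4}\psi)=r^{-4}(\psi''+r^{-1}\psi'-16r^{-2}\psi)$, so $\cL\phi=\mu_1\phi$. As $r^9\phi^2=r\psi^2$, every radial $v$ satisfies
\[
\cL[\phi v]=\phi\Bigl(\mu_1v-\frac{(r\psi^2v')'}{r\psi^2}\Bigr).
\]
Take $v=w(\ell)$ and use $(r\psi^2\ell')'=-r\psi^2/(4b)$.
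\end{proof}

\subsection{The inner profile}
Let $U$ be the radial solution of $\Delta U+16e^U=0$ in $\R^{10}$ with $U(0)=0$. It is decreasing, and hence exists for all radii. The function
\[
\theta(s):=-2s-U(e^s),\qquad s\in\R,
\]
satisfies $\theta+2s\to0$ and $\theta'\to-2$ as $s\to-\infty$, and
\begin{equation}\label{ode-theta}
\theta''+8\theta'+16(1-e^{-\theta})=0,\quad\text{that is,}\quad\theta''+8\theta'+16\theta=16F(\theta).
\end{equation}
Properties of the following kind are classical (cf.\ \cite{JL,DGLV,GK}). We include a proof.

\begin{lem}\label{lem-theta}
We have $\theta>0$, $\theta'<0$ and $\theta''/\theta'\ge-4$ on $\R$, and
\begin{equation}\label{est-theta}
\theta(s)=2\max\{-s,0\}+O(1),\qquad\theta(s)\simeq(1+|s|)\min\{1,e^{-4s}\}.
\end{equation}
The function $p:=-\theta/\theta'$ satisfies $0<p\le1+\theta$ on $\R$, and
\begin{equation}\label{est-p}
p(s)=\frac14+\frac1{16s}+O(s^{-2})\quad\text{for $s\ge\frac12$}.
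\end{equation}
\end{lem}

\begin{proof}
Let $h:=e^{4s}\theta$. By \eqref{ode-theta}, $h''=16e^{4s}F(\theta)\ge0$. Thus $h$ is convex, is positive near $-\infty$, and tends to $0$ there. Hence $h>0$ and $h'>0$ on $\R$, and in particular $\theta>0$. Integrating \eqref{ode-theta}, we get
\[
-\theta'(s)=16\int_{-\infty}^se^{8(\tau-s)}\bigl(1-e^{-\theta(\tau)}\bigr)\,d\tau>0.
\]
So $\theta$ decreases, and the same formula then gives $-\theta'\ge2(1-e^{-\theta})$. This has two consequences. First, $p\le\theta/(1-e^{-\theta})\le1+\theta$. Second, $e^{2s}(e^\theta-1)$ is non-increasing. Its limit at $-\infty$ is $1$, and $U\le0$, so
\[
2\max\{-s,0\}\le\theta\le\log(1+e^{-2s}).
\]
This proves the first part of \eqref{est-theta}, and also $\theta\le e^{-2s}$.

Next, let $g:=-e^{4s}\theta'>0$. Differentiating \eqref{ode-theta} gives $g''=16(1-e^{-\theta})g>0$. As $g\to0$ at $-\infty$, we get $g'\ge0$, which means $\theta''/\theta'\ge-4$.

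Finally, $h''\le8e^{4s}\theta^2\le8$, so $h=O(s^2)$ as $s\to\infty$. Then $h''\le8e^{-4s}h^2=O(e^{-3s})$, and therefore
\[
h'=c_*+O(e^{-3s}),\qquad h=c_*s+O(1)\qquad\text{as $s\to\infty$}.
\]
Here $c_*>0$, because $h'$ is positive and non-decreasing. The second part of \eqref{est-theta} follows. So does \eqref{est-p}, since $p=\frac14+\frac{h'}{4(4h-h')}$.
\end{proof}

\section{Grow-up rate}
\subsection{Construction of super/sub-solutions}\label{sec-barrier}
Given $C^1$ functions $L(t)$ and $m(t)$, we write \eqref{ansatz} as
\[
W=a\,\theta(\sigma),\qquad\sigma:=L+\ell+z,\qquad z:=me^\ell.
\]
We always require that
\begin{equation}\label{as-Lz}
L\ge1\quad\text{and}\quad|z|\le\tfrac18.
\end{equation}
Then $\sigma=L+\log r+O(1)$, so \eqref{est-ell} and \eqref{est-theta} give
\begin{equation}\label{est-W}
W=2\max\{-\log r-L,0\}+O(1),\qquad W\simeq(1-r)\,\theta(L+\log r),
\end{equation}
uniformly in $L$ and $m$. For the first estimate we used that $|a-1|\theta(\sigma)\le Cr^2(1-\log r)\le C$.

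The next lemma is the main computation. Recall $\kappa$ from \eqref{intro-ode}.

\begin{lem}\label{lem-res}
Assume \eqref{as-Lz}. For $0<r<1$ we have
\begin{equation}\label{res}
\frac{\cP[W]}{a|\theta'(\sigma)|}=\frac{\mu_1}4+\frac\kappa L-\partial_t\sigma-\frac z{4b}+z(\ell')^2Z+R,
\end{equation}
where $Z\ge\frac12$ and $|R|\le C_0r^{-1}L^{-2}$, with $C_0$ depending only on $f$.
\end{lem}

\begin{proof}
Below, $\theta$, its derivatives and $p$ are evaluated at $\sigma$. For fixed $t$ we have $W=\phi\,w(\ell)$ with $w(y)=e^{4y}\theta(L+y+me^y)$. By \eqref{ode-theta},
\begin{align*}
e^{-4\ell}w'(\ell)&=4\theta+(1+z)\theta',\\
e^{-4\ell}w''(\ell)&=16\theta+(8+9z)\theta'+(1+z)^2\theta''=16F(\theta)+z\theta'Z,
\end{align*}
where $Z:=9+(2+z)\theta''/\theta'$. Lemma \ref{lem-theta} gives $Z\ge1-4z\ge\frac12$. We insert these formulas into \eqref{id-ell} and divide by $a|\theta'|=-a\theta'$. The result is the exact identity
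\begin{equation}\label{exact}
\frac{\cP[W]}{a|\theta'|}=-\partial_t\sigma+\Bigl(\mu_1+\frac1b\Bigr)p-\frac{1+z}{4b}+z(\ell')^2Z+\frac E{|\theta'|},
\end{equation}
where
\[
E:=V\frac{F(a\theta)}a-16(\ell')^2F(\theta)=\bigl(V-16(\ell')^2\bigr)F(\theta)+V\int_0^\theta(e^{-y}-e^{-ay})\,dy.
\]
By \eqref{est-ell} and the boundedness of $K$, both $V-16(\ell')^2$ and $V|a-1|$ are bounded. Since $|e^{-y}-e^{-ay}|\le|a-1|y$, we obtain $|E|\le C\theta^2$. Hence \eqref{exact} has the form \eqref{res} with
\[
|R|\le CS,\qquad S:=\Bigl|p-\frac14-\frac1{16L}\Bigr|+p\,\theta.
\]

To estimate $S$, let $d:=1-\log r$, so that $|\sigma-L|\le Cd$. If $\sigma\ge L/2$, then \eqref{est-theta} and \eqref{est-p} give
\[
S\le\frac C{\sigma^2}+\frac{|\sigma-L|}{16\sigma L}\le\frac{Cd}{L^2}.
\]
If $\sigma<L/2$, then $L\le2|\sigma-L|\le Cd$, and so $|\sigma|\le Cd$. In this case $p\le1+\theta\le Cd$, and $S\le Cd^2\le Cd^4L^{-2}$. Since $d\le d^4\le C/r$, the lemma follows.
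\end{proof}

By \eqref{est-ell}, there is $C_1>0$ such that
\begin{equation}\label{def-C1}
e^\ell\Bigl(\frac{(\ell')^2}2-1-\frac1{4b}\Bigr)\ge\frac1{2r}-C_1\quad\text{for $0<r<1$}.
\end{equation}
We put $M:=2C_0$ and consider the two equations
\begin{equation}\label{ode-L}
L_\pm'=\frac{\mu_1}4+\frac\kappa{L_\pm}\mp\frac{C_1M}{L_\pm^2},\qquad t\ge1.
\end{equation}
Since $\mu_1\ge0$ and $\kappa>0$, we can fix $L_0\ge1$ such that, for all $L\ge L_0$,
\[
\frac M{L^2}\sup_{(0,1)}e^\ell\le\frac18\quad\text{and}\quad0<\frac{\mu_1}4+\frac\kappa L\mp\frac{C_1M}{L^2}\le\frac L2.
\]
Any solution of \eqref{ode-L} with $L_\pm(1)\ge L_0$ is then global and increases to infinity. Let $W_\pm$ be the function \eqref{ansatz} with $L=L_\pm$ and $m=\pm ML_\pm^{-2}$. Condition \eqref{as-Lz} holds, and $W_\pm=0$ for $r=1$.

\begin{prop}\label{prop-barrier}
If $L_\pm(1)\ge L_0$, then $\cP[W_-]\le0\le\cP[W_+]$ for $0<r<1$ and $t\ge1$.
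\end{prop}

\begin{proof}
We write $L=L_\pm$. We have $\pm z=|z|=ML^{-2}e^\ell$ and $\partial_t\sigma=L'-2zL'/L$, so that $|\partial_t\sigma-L'|\le|z|$. By Lemma \ref{lem-res}, \eqref{ode-L} and \eqref{def-C1},
\begin{align*}
\pm\frac{L^2\,\cP[W_\pm]}{a|\theta'(\sigma)|}&\ge C_1M+Me^\ell\Bigl(\frac{(\ell')^2}2-1-\frac1{4b}\Bigr)-\frac{C_0}r\\
&\ge\frac M{2r}-\frac{C_0}r=0.\qedhere
\end{align*}
\end{proof}

\subsection{Proof of Theorems \ref{thm-rate} and \ref{thm-profile}}
From here on, constants may also depend on $u_0$. We first place $\Phi$ between the barriers.

\begin{prop}\label{prop-trap}
There exist $L_\pm(1)\ge L_0$ and $A\ge1$ such that
\[
W_-\le\Phi\le AW_+\quad\text{in $(B_1\setminus\{0\})\times[1,\infty)$}.
\]
\end{prop}

\begin{proof}
The solution $u$ is bounded on bounded time intervals, so on each of them $\Phi=-2\log r+O(1)$ by \eqref{ustar}. Lemma \ref{lem-comp} with $W_1=0$ and $W_2=\Phi$ gives $\Phi\ge0$. Hence $\partial_t\Phi-\Delta\Phi\ge0$ for $r>0$. By the strong maximum principle and Hopf's lemma, $\Phi(\cdot,1)$ is positive in $B_1\setminus\{0\}$ and has a negative outward normal derivative on $\partial B_1$. Therefore
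\begin{equation}\label{initial}
\Phi(\cdot,1)\simeq-\log r.
\end{equation}

Take $L_+(1)=L_0$. By \eqref{est-W}, $W_+(\cdot,1)\simeq-\log r$, so $\Phi(\cdot,1)\le AW_+(\cdot,1)$ for some $A\ge1$. The concavity of $y\mapsto1-e^{-y}$ gives $1-e^{-AW_+}\le A(1-e^{-W_+})$. Thus $\cP[AW_+]\ge A\cP[W_+]\ge0$.

For the lower barrier, use \eqref{est-W} to choose $C_2>0$, independent of $L_-(1)$, such that
\[
\Phi(\cdot,1)\ge-2\log r-C_2,\qquad W_-(\cdot,1)\le2\max\{-\log r-L_-(1),0\}+C_2.
\]
If $L_-(1)\ge C_2$, these inequalities give $W_-(\cdot,1)\le\Phi(\cdot,1)$ for $r\le e^{-C_2}$. For $r\ge e^{-C_2}$ we have $W_-(\cdot,1)\le C(1-r)\theta(L_-(1)-C_2)$. As $\theta(s)\to0$ for $s\to\infty$, \eqref{initial} shows that this is at most $\Phi(\cdot,1)$ once $L_-(1)$ is large. We fix such an $L_-(1)\ge\max\{L_0,C_2\}$.

On bounded time intervals, \eqref{est-W} gives $W_\pm=-2\log r+O(1)$, and $AW_+\ge W_+$. So Lemma \ref{lem-comp} applies to the pairs $(W_-,\Phi)$ and $(\Phi,AW_+)$, and this proves the proposition.
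\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-rate}]
By Proposition \ref{prop-trap}, \eqref{ustar} and \eqref{est-W},
\[
u\le u^*-W_-\le2\min\{-\log r,L_-\}+C\le2L_-+C.
\]
Also $u\ge\phi_0\ge-C$ by the maximum principle. On the sphere $r=e^{-L_+(t)}$ we have $W_+\le C$, and so $u\ge u^*-AW_+\ge2L_+-C$ there. Hence
\begin{equation}\label{two-sided}
2L_+(t)-C\le\norm{u(t)}_{L^\infty(B_1)}\le2L_-(t)+C\quad\text{for $t\ge1$}.
\end{equation}
It remains to integrate \eqref{ode-L}. Let $L$ be either of $L_\pm$.

If $f\not\equiv f_H$, then $\mu_1>0$ and $L/t\to\mu_1/4$. Consequently
\[
\Bigl(L-\frac{4\kappa}{\mu_1}\log L\Bigr)'=\frac{\mu_1}4+O(L^{-2})=\frac{\mu_1}4+O(t^{-2}).
\]
Since $\log L=\log t+O(1)$, integration gives
\[
2L=\frac{\mu_1}2t+\frac{8\kappa}{\mu_1}\log t+O(1),\qquad\text{where}\quad\frac{8\kappa}{\mu_1}=\frac12\Bigl(1+\frac1{\mu_1b}\Bigr).
\]

If $f\equiv f_H$, then $\mu_1=0$ and $L'\simeq1/L$ for large $t$. Thus $(L^2)'=2\kappa+O(1/L)=2\kappa+O(L')$, and so $L^2=2\kappa t+O(L)$. Therefore
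\[
2L=(8\kappa t)^{1/2}+O(1)=\Bigl(\frac t{2b}\Bigr)^{1/2}+O(1).
\]
Both assertions now follow from \eqref{two-sided}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-profile}]
The preceding proof shows that $L_\pm=-\log\delta+O(1)$ for $t\ge1$. By \eqref{est-theta}, a bounded shift of $s$ changes $\theta(s)$ by a bounded factor. Hence Proposition \ref{prop-trap} and \eqref{est-W} give $\Phi\simeq(1-r)\,\theta(\log(r/\delta))$. By \eqref{est-theta} again, this is the assertion.
\end{proof}

\appendix
\section{A basic comparison lemma}
The following is the usual maximum principle, with the origin removed.

\begin{lem}\label{lem-comp}
Let $W_1,W_2$ be continuous on $(\overline{B_1}\setminus\{0\})\times[t_0,T]$. Suppose that in $(B_1\setminus\{0\})\times(t_0,T]$ they are of class $C^{2,1}$ and satisfy
\[
\cP[W_1]\le0\le\cP[W_2],\qquad W_1\le-2\log r+C,\qquad W_2\ge-2\log r-C
\]
for some constant $C$. If $W_1\le W_2$ for $t=t_0$ and for $r=1$, then $W_1\le W_2$ everywhere.
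\end{lem}

\begin{proof}
The function $D:=W_1-W_2$ is bounded above, and \eqref{ustar} gives $Ve^{-W_2}<c$ for some constant $c$. Wherever $D>0$,
\[
\partial_tD-\Delta D\le Ve^{-W_2}(1-e^{-D})<cD.
\]
For $\ep>0$, let $D_\ep:=e^{-ct}D-\ep r^{-8}$. This function is negative for $t=t_0$, for $r=1$ and for all small $r$. Since $r^{-8}$ is harmonic in $\R^{10}\setminus\{0\}$, we have $(\partial_t-\Delta)D_\ep<0$ wherever $D_\ep>0$. So $D_\ep$ has no positive maximum, and $D_\ep\le0$. Letting $\ep\to0$ gives $D\le0$.
\end{proof}

\end{document}
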